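\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dK}{\mathrm d_K}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title[The equilibrium surface of the Random Average Process]{Functional scaling limit and rate of convergence for the equilibrium surface of the Random Average Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium surface of the Random Average Process with a given slope. For weights of bounded range, Fontes, Pent\'on Machado and Zuazn\'abar found Gaussian limits for its finite dimensional distributions in dimensions one and two. We prove a Central Limit Theorem in every dimension with no condition on the range. When the mean weights have a finite second moment, the rescaled surface converges to Brownian Motion in the uniform topology in one dimension, where this moment condition is also necessary, and to the Gaussian Free Field in the optimal range of Sobolev spaces in higher dimensions. For bounded range we show that the rate of convergence at scale $N$ is $N^{-d/2}$, with a matching lower bound for every law of the weights. In particular, the surface itself is never Gaussian in that case.
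\end{abstract}

\maketitle

\section{Introduction}

The Random Average Process (RAP) of Ferrari and Fontes \cite{FF} is a random surface over $\Z^d$ in which, at each step, every height is replaced by a random convex combination of other heights. It was shown in \cite{FF} that, if the surface starts as an inclined plane and is viewed from the height at the origin, then it converges to an equilibrium. The covariance of this equilibrium is that of a Discrete Gaussian Free Field.

Its scaling limit was studied by Fontes, Pent\'on Machado and Zuazn\'abar \cite{FPZ}, for weights of bounded range. They proved convergence of finite dimensional distributions to those of Brownian Motion for $d=1$, and to those of a Gaussian process with discontinuous covariance, along certain sequences of points, for $d=2$. They left three questions open: whether the one dimensional convergence holds in the space of continuous paths, whether the two dimensional surface is related to the continuum Gaussian Free Field, and whether, as they expected, the equilibrium is never Gaussian for bounded range.

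We answer the three questions affirmatively, and go further in two directions. First, the limit theorems hold in every dimension and without bounded range. The invariance principle for $d=1$ holds under exactly the condition of Donsker's theorem, a finite second moment. Second, for bounded range we find the exact order of the error in the normal approximation.

Several earlier works are close to this one. Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen \cite{BRS} obtained finite dimensional space-time limits for the one dimensional RAP of bounded range with independent initial increments, which covers the equilibrium when it is a product measure; see \cite{Yu} for a continuum analogue. Sepp\"al\"ainen and Zhai \cite{SZ} treated the harness process, in which the weights are deterministic and the noise is additive. Drillick and Parekh \cite{DP} proved Gaussian fluctuations in all dimensions for the quenched density of the dual walk, under exponential moments. Like them, we use a discrete heat equation driven by a martingale noise. For the rate we follow a strategy from elliptic homogenization, which combines annealed Green's function estimates \cite{MO} with Chatterjee's version of Stein's method \cite{Ch}; see \cite{MN}.

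There are two main difficulties. With only two moments, tightness is a borderline matter even for independent noise, because each dyadic scale may produce a spike of nearly macroscopic height. We show that spikes from different scales do not pile up. For the rate we need high moments of the gradient of the random heat kernel, with no ellipticity or small noise assumption. We get them from a renewal inequality which becomes a contraction once sufficiently many time steps are grouped together.

\subsection{Notation}

Let $u$ be a random probability vector on $\Z^d$, let $p=\E u$, and let $p_k$ be the $k$-fold convolution of $p$. Let $u_k(x,x+\cdot)$, $k\ge0$, $x\in\Z^d$, be independent copies of $u$, and let $U_k$ be the stochastic matrix with entries $u_k(x,y)$. Given $\lambda\in\R^d$, the RAP is defined by $X_0(x)=\lambda\cdot x$ and $X_n=U_nX_{n-1}$.

We write $\|\cdot\|_r$ for the norm of $L^r(\P)$, $|\cdot|_r$ for that of $\ell^r$, and $\hat f(\theta)=\sum_xf(x)e^{i\theta\cdot x}$. Integrals over $\T=[-\pi,\pi]^d$ are taken against normalized Lebesgue measure. Positive constants $C,c$ may depend on $\lambda$ and on the law of $u$. Throughout we assume:
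\begin{enumerate}
\item[(A1)] $|\hat p(\theta)|<1$ for $\theta\in\T\setminus\{0\}$;
\item[(A2)] with positive probability, $u$ is not a point mass;
\item[(A3)] $\sum_jp(j)|\lambda\cdot j|<\infty$, and $\sigma^2:=\Var\big(\sum_ju(j)\,\lambda\cdot j\big)\in(0,\infty)$.
\end{enumerate}
Condition (A1) is weaker than the positivity condition of \cite{FPZ}, and it implies
\begin{equation}\label{gap}
1-|\hat p(\theta)|^2\ge c|\theta|^2,\qquad\theta\in\T.
\end{equation}
Condition (A2) excludes the voter model. It is implicit in \cite{FPZ}, since it is equivalent to the positivity of the constant
\[
\fA=\int_\T\frac{1-\E|\hat u|^2}{1-|\hat p|^2}\in(0,1],
\]
which also appears in \cite{BRS}. We set $\kappa=\sigma^2/\fA$. If $p$ has a finite second moment, $v$ and $\Sigma$ denote its mean and covariance matrix. We say that the range is bounded if $p$ has finite support.

Let $P=\E U_0$, $V_k=U_k-P$, $\Pi_k=U_0\cdots U_{k-1}$ and $\cF_k=\sigma(U_0,\dots,U_{k-1})$. The variables $\xi_k(x)=(V_kX_0)(x)$ are i.i.d., centered, and have variance $\sigma^2$. Reversing the order of the matrices gives
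\[
X_n\eqd\Pi_nX_0=X_0+n\sum_jp(j)\,\lambda\cdot j+h^n,\qquad\text{where }h^n=\sum_{k<n}\Pi_k\xi_k .
\]
For $f\in\ell^1(\Z^d)$ and $k\geq0$ put
\[
f_k=f\Pi_k,\qquad w_f(k,y)=(f*p_k)(y),\qquad\cE(f)=|w_f|_2^2=\int_\T\frac{|\hat f|^2}{1-|\hat p|^2}.
\]
Functions of $a=(k,y)$ are extended by zero to $k<0$ and are convolved on $\Z^{d+1}$. Let $\mathcal T$ be the set of $f\in\ell^1$ with $\sum f=0$ and $\cE(f)<\infty$. A \emph{test function} is a finitely supported $f$ with $\sum f=0$; it belongs to $\mathcal T$ by \eqref{gap}. By Proposition \ref{P1} below, for $f\in\mathcal T$ the limit $\langle f,h\rangle:=\lim_n\langle f,h^n\rangle$ exists in $L^2$ and has variance $\kappa\cE(f)$. Put $h(x)=\langle\delta_x-\delta_0,h\rangle$. The equilibrium surface $\widehat X_\infty$ of \cite{FF,FPZ} is then $(\lambda\cdot x+h(x))_{x\in\Z^d}$.

\subsection{Main results}

The first theorem requires nothing beyond (A1)--(A3).

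\begin{theorem}\label{T1}
Let $d\ge1$. If $f^N\in\mathcal T\setminus\{0\}$ and $|f^N|_\infty^2/\cE(f^N)\to0$, then
\[
\frac{\langle f^N,h\rangle}{\sqrt{\kappa\cE(f^N)}}\overset{d}{\longrightarrow}\mathcal N(0,1).
\]
In particular, $h(x)/\sqrt{\Var h(x)}\overset{d}{\to}\mathcal N(0,1)$ as $|x|\to\infty$ whenever $\Var h(x)$ is unbounded.
\end{theorem}

Extend $h$ to $\R^d$ by multilinear interpolation, and let
\[
\Phi_N(y)=N^{(d-2)/2}h(Ny),\qquad y\in\R^d .
\]
Let $C_{c,0}^\infty$ be the set of smooth compactly supported functions with integral zero. The Gaussian Free Field $\Phi$ is the centered Gaussian distribution, defined modulo constants, with
\begin{equation}\label{gff}
\E\langle\Phi,\varphi\rangle^2=\frac{\kappa}{(2\pi)^d}\int_{\R^d}\frac{|\hat\varphi(\zeta)|^2}{\zeta\cdot\Sigma\zeta}\,d\zeta,\qquad\varphi\in C^\infty_{c,0}.
\end{equation}

\begin{theorem}\label{T2}
Suppose that $\sum_jp(j)|j|^2<\infty$.
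\begin{enumerate}
\item[(i)] If $d=1$, then $\Phi_N$ converges in law in $C(\R)$, with the topology of locally uniform convergence, to $\sqrt{\kappa/\Sigma}\,B$, where $B$ is a two-sided standard Brownian Motion. The moment condition is necessary: if it fails, then $\Phi_N(y)\to0$ in $L^2$ for every $y$.
\item[(ii)] If $d\ge2$, then $\Phi_N$ converges in law to $\Phi$ in $H^s_{\rm loc}(\R^d)$ modulo constants, for every $s<1-d/2$.
\item[(iii)] If $d=2$, let $x_N^0=0,x_N^1,\dots,x_N^m\in\Z^2$ satisfy $\log(1+|x_N^i-x_N^j|)/\log N\to r_{ij}<\infty$. Then $(h(x_N^i)/\sqrt{\log N})_{1\le i\le m}$ converges in law to a centered Gaussian vector with covariances
\[
\frac{\kappa}{2\pi\sqrt{\det\Sigma}}\,(r_{0i}+r_{0j}-r_{ij}).
\]
\end{enumerate}
\end{theorem}

The range of $s$ in (ii) is optimal, since $\Phi\notin H^{1-d/2}_{\rm loc}$. Part (iii) extends Theorem 2(ii) of \cite{FPZ} to arbitrary configurations of points. It also corrects the covariance given there when two points are much closer to each other than to the origin. For the points $(n^2,n)$ and $(n^2,1)$, for instance, the value in the normalization of \cite{FPZ} is $3/2$ rather than $1$.

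Let $\mathsf N$ be the standard normal distribution function. For a centered variable $F$, put $\dK(F)=\sup_z|\P(F\le z\sqrt{\Var F})-\mathsf N(z)|$.

\begin{theorem}\label{T3}
Suppose that the range is bounded, and let $q=4(d+2)/(d+4)$.
\begin{enumerate}
\item[(i)] For every test function $f\ne0$ and every $z\in\R$,
\[
\Big|\P\Big(\langle f,h\rangle\le z\sqrt{\kappa\cE(f)}\Big)-\mathsf N(z)\Big|\le\frac{C}{(1+|z|)^4}\,\frac{|w_f|_q^2}{|w_f|_2^2}.
\]
\item[(ii)] For all large $|x|$, we have $c|x|^{-1/2}\le\dK(h(x))\le C|x|^{-1/2}$ if $d=1$, and $\dK(h(x))\le C/\log|x|$ if $d=2$.
\item[(iii)] Let $d\ge1$. For every nonzero $\varphi\in C^\infty_{c,0}$ we have $\dK(\langle\Phi_N,\varphi\rangle)=O(N^{-d/2})$. There is $\varphi\in C^\infty_{c,0}$ such that $\dK(\langle\Phi_N,\varphi\rangle)\ge cN^{-d/2}$ for all large $N$. In particular, $h$ is not a Gaussian field.
\end{enumerate}
\end{theorem}

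We do not claim that the bound for a single height in $d=2$ is optimal. The three theorems rest, respectively, on the following three propositions.

\begin{proposition}\label{P1}
For $f\in\mathcal T$, the sequence $\langle f,h^n\rangle$ converges in $L^2$, and its limit is
\[
\langle f,h\rangle=\sum_{k\ge0}\sum_yw_f(k,y)\,\eta(k,y).
\]
Here $\eta(k,y)$ is a function of $u_k(y,\cdot)$ and $(U_l)_{l>k}$ which does not depend on $f$ and commutes with space-time translations. It has variance $\kappa$, and it is centered given $(U_l)_{l>k}$.
\end{proposition}

\begin{proposition}\label{P2}
Let $d=1$ and $\sum_jp(j)j^2<\infty$. Let $n=n(\delta,N)$ be the largest power of $4$ not exceeding $(\delta N)^2$. For every $\varepsilon>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\P\Big(\max_{0\le x\le N}|h^n(x)|>\varepsilon\sqrt N\Big)=0 .
\]
\end{proposition}

For $a=(k,y)\in\Z^{d+1}$, let $|a|=\sqrt{|k|}+|y-kv|$, which satisfies the triangle inequality, and let $\mathcal I(a)=(1+|a|)^{-d-1}$. A ball of radius $t\ge1$ has $O(t^{d+2})$ points, so $\mathcal I^2$ is summable.

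\begin{proposition}\label{P3}
Suppose that the range is bounded, and let $2\le r<\infty$. For every test function $f$,
\[
\|f_k(y)\|_r^2\le C_r\,(w_f^2*\mathcal I^2)(k,y).
\]
In particular, $\|f_k(y)\|_r\le C_{r,f}\,\mathcal I(k,y)$, with a constant that depends on $f$ only through bounds on $|f|_1$ and on its support.
\end{proposition}

The paper is organized as follows. Sections \ref{S2}, \ref{S3} and \ref{S4} contain the proofs of the three propositions, and Sections \ref{S5}, \ref{S6} and \ref{S7} those of the three theorems. Appendix \ref{App} proves the form of Stein's method used in Section \ref{S7}.

\section{Proof of Proposition \ref{P1}}\label{S2}

\subsection{A renewal equation}

Let $\tilde u_{k,y}$ be independent copies of $u$, independent of everything else, and define
\[
G_0=\delta_0,\qquad G_k(y)=\sum_j\tilde u_{k,y}(j)\,G_{k-1}(y-j).
\]
Then $0\le G_k\le1$ and $\E G_k=p_k$. Identifying $\tilde u_{i,z}$ with $u_{k-i}(y-z,y-z+\cdot)$ shows that, for fixed $k$ and $y$,
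\begin{equation}\label{dual}
(\Pi_k(x,y))_{x}\eqd(G_k(y-x))_x .
\end{equation}
Let $\beta(0,\cdot)=\delta_0$ and $\beta(k,\cdot)=G_k-p*G_{k-1}$ for $k\ge1$. Given $G_0,\dots,G_{k-1}$, the variables $\beta(k,y)$, $y\in\Z^d$, are independent and centered. Also $G_k=\sum_{i\le k}p_{k-i}*\beta(i,\cdot)$, and so
\begin{equation}\label{duhamel}
f_k(y)\eqd(f*G_k)(y)=(w_f*\beta)(k,y).
\end{equation}
Put $\gamma_r(a)=\|\beta(a)\|_r^2$ and $b_k=\sum_y\gamma_2(k,y)$. Note that $\gamma_2(k,y)\le\E G_k(y)^2\le p_k(y)$. By orthogonality,
\begin{equation}\label{second}
\E f_k(y)^2=(w_f^2*\gamma_2)(k,y),\qquad\E|f_k|_2^2=\sum_{i\le k}b_i\,|f*p_{k-i}|_2^2 .
\end{equation}
For $J\ge1$, let $g^J=\delta_0V_0U_1\cdots U_{J-1}$. Expanding the last $J$ steps of the recursion for $G_k$ gives
\begin{equation}\label{Jsteps}
\beta(k,y)\eqd(g^J*G_{k-J})(y),\qquad k\ge J,
\end{equation}
where $g^J$ is independent of $G$. Taking $J=1$ and using \eqref{second}, we get $b_0=1$ and
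\[
b_k=\sum_{j=1}^kc_jb_{k-j},\qquad c_j=\E|(u-p)*p_{j-1}|_2^2=\int_\T|\hat p|^{2(j-1)}\big(\E|\hat u|^2-|\hat p|^2\big).
\]
We have
\begin{equation}\label{mass}
\sum_jc_j=\E\,\cE(u-p)=1-\fA<1 .
\end{equation}
Since $\E|\hat u|^2\le1$ and $t^m(1-t)\le1/(m+1)$ on $[0,1]$, \eqref{gap} gives $c_j\le Cj^{-1-d/2}$. Now $b=\sum_{n\ge0}c^{*n}$, and $c^{*n}(k)\le n(1-\fA)^{n-1}\max_{j\ge k/n}c_j$ for $n\geq1$. Therefore
\begin{equation}\label{bk}
\sum_kb_k=\frac1\fA,\qquad b_k\le C(k+1)^{-1-d/2},\qquad\sum_k\E|f_k|_2^2=\frac{\cE(f)}{\fA}.
\end{equation}
The sequence $\langle f,h^n\rangle=\sum_{k<n}\langle f_k,\xi_k\rangle$ is a martingale with variance $\sigma^2\sum_{k<n}\E|f_k|_2^2$. For $f\in\mathcal T$ it thus converges in $L^2$, and its variance increases to $\kappa\cE(f)$.

\subsection{The noise}

Let $h_k^n=\sum_{k\le l<n}U_k\cdots U_{l-1}\xi_l$. For $k<n$,
\[
h_k^n=\xi_k+U_kh^n_{k+1}=Ph_{k+1}^n+\eta^n(k,\cdot),\qquad\text{where }\eta^n(k,y)=\xi_k(y)+\langle V_k(y,\cdot),h_{k+1}^n\rangle .
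\]
Set $\eta^n(k,\cdot)=0$ for $k\ge n$. Iterating, we get $\langle f,h^n\rangle=\sum_aw_f(a)\eta^n(a)$.

The variable $\eta^n(k,y)$ is a function of $u_k(y,\cdot)$ and $(U_l)_{l>k}$, and it is centered given $(U_l)_{l>k}$. By \eqref{mass}, $V_k(y,\cdot)\in\mathcal T$ almost surely. Conditioning on $U_k$ and using the previous subsection, we find that $\eta^n(a)$ converges in $L^2$ to a variable $\eta(a)$, and that $\E\eta^n(a)^2$ increases to $\sigma^2+\kappa(1-\fA)=\kappa$. The variables $\eta^n(a)-\eta(a)$ are orthogonal as $a$ varies. Hence
\[
\Big\|\sum_aw_f(a)(\eta^n(a)-\eta(a))\Big\|_2^2=\sum_aw_f(a)^2\|\eta^n(a)-\eta(a)\|_2^2\longrightarrow0
\]
by dominated convergence. \qed

\section{Proof of Proposition \ref{P2}}\label{S3}

Write $\nabla g(x)=g(x+1)-g(x)$. We use the standard bounds, for $k\ge1$,
\begin{equation}\label{rw}
|p_k|_\infty\le Ck^{-1/2},\qquad|\nabla p_k|_\infty\le Ck^{-1},\qquad|\nabla p_k|_1\le Ck^{-1/2}.
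\end{equation}
The first two follow from \eqref{gap}. For the third, write a suitable convolution power of $p$ as a mixture giving positive weight to some $\frac12(\delta_j+\delta_{j+1})$, and use the same bound for binomial laws. It follows that $|p_k|_2^2\le Ck^{-1/2}$ and $|\nabla p_k|_2^2\le Ck^{-3/2}$.

\begin{lemma}\label{L1}
Let $M_k=\sum_yG_k(y)$ and $e_k=G_k-M_kp_k$. There is $r>2$ such that $\sup_kM_k\in L^r$. Moreover, for $k\ge1$,
\[
\E|e_k|_2^2\le Ck^{-7/10},\qquad\E|\nabla G_k|_2^2+\E|\nabla e_k|_2^2\le Ck^{-3/2}.
\]
\end{lemma}

\begin{proof}
The sequence $M_k=\sum_{i\le k}\sum_z\beta(i,z)$ is a martingale, and $\|M_{2k}-M_k\|_2^2\le Ck^{-1/2}$ by \eqref{bk}. Since $0\le G_k\le1$, H\"older's inequality gives
\[
\|M_k\|_{5/2}\le\sum_yp_k(y)^{2/5}\le(1+k\Sigma)^{2/5}\Big(\sum_y(1+|y-kv|^2)^{-2/3}\Big)^{3/5}\le Ck^{2/5}.
\]
By interpolation, $\|M_{2k}-M_k\|_r\le Ck^{-c}$ for some $r>2$. Sum over $k=2^m$ and apply Doob's inequality to get the first claim.

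Next, $\E|\nabla G_k|_2^2=\sum_{i\le k}b_i|\nabla p_{k-i}|_2^2\le Ck^{-3/2}$, and the bound for $\nabla e_k$ follows. Finally,
\[
\E|e_k|_2^2=\sum_{i\le k}\sum_z\gamma_2(i,z)\,|p_{k-i}(\cdot-z)-p_k|_2^2 .
\]
For $i\le k^{2/5}$, write $p_k=\sum_{z'}p_i(z')p_{k-i}(\cdot-z')$ and use $\gamma_2(i,z)\le p_i(z)$. The inner sum is then at most
\[
Ck^{-3/2}\sum_{z,z'}p_i(z)p_i(z')(z-z')^2\le Cik^{-3/2}.
\]
For $i>k^{2/5}$ it is at most $Cb_i(k-i+1)^{-1/2}$. Each of the two ranges contributes $O(k^{-7/10})$.
\end{proof}

We now prove the proposition. Fix $r$ as in Lemma \ref{L1}, let $\delta,\varepsilon<1$, and write $n=4^{m_1}$. Then $h^n=\sum_{m\le m_1}Y_m$, where
\[
Y_m=\sum_{k\in K_m}\Pi_k\xi_k,\qquad K_0=\{0\},\qquad K_m=[4^{m-1},4^m).
\]
We always write $\ell=2^m$, so that $\ell\le\delta N$. Each $Y_m$ is a stationary square integrable sequence. Hence $N^{-1/2}\max_{0\le x\le N}|Y_m(x)|\to0$ in probability for fixed $m$, and we may discard the terms with $m<m_0$ for any fixed $m_0\ge1$.

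\smallskip
\emph{Step 1: factorization.} Let $\rho_k(y)=\sum_x\Pi_k(x,y)$, which has the law of $M_k$. Write $Y_m=Y_m'+Y_m''$, with
\[
Y_m'(x)=\sum_{k\in K_m}\sum_yp_k(y-x)\rho_k(y)\xi_k(y).
\]
By \eqref{dual} and Lemma \ref{L1}, $\E Y_m''(x)^2\le C\ell^{3/5}$ and $\E|\nabla Y_m''(x)|^2\le C\ell^{-1}$. For any $g$,
\[
\max_{0\le x\le N}g(x)^2\le g(0)^2+\sum_{0\le x<N}|\nabla g(x)|\,\big(|g(x)|+|g(x+1)|\big).
\]
Thus $\E\max_{0\le x\le N}Y_m''(x)^2\le CN\ell^{-1/5}$, and
\begin{equation}\label{Ypp}
N^{-1/2}\Big\|\max_{0\le x\le N}\Big|\sum_{m=m_0}^{m_1}Y_m''(x)\Big|\Big\|_2\le C2^{-m_0/10}.
\end{equation}

\emph{Step 2: a single scale.} Let $\bar N$ be the smallest power of $2$ larger than $N$, and let $\mathcal D_m$ be the partition of $[0,\bar N)$ into intervals of length $\ell$. For $I\in\mathcal D_m$, put
\begin{equation}\label{AI}
A_I:=N^{-1/2}\max_{x\in I}|Y_m'(x)|\le\frac1{\ell\sqrt N}\sum_{x\in I}\big(|Y_m'(x)|+\ell|\nabla Y_m'(x)|\big).
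\end{equation}
By \eqref{rw}, both $N^{-1/2}Y_m'(x)$ and $N^{-1/2}\ell\nabla Y_m'(x)$ have the form
\[
Z=N^{-1/2}\sum_{k\in K_m}\sum_yg_k(y)\rho_k(y)\xi_k(y),\qquad|g_k|_\infty\le C/\ell,\quad|g_k|_1\le C,
\]
with deterministic $g_k$. When its terms are ordered by increasing $k$, this is a sum of martingale differences $Z_i$. Its predictable variance $s^2=\sigma^2N^{-1}\sum g_k(y)^2\rho_k(y)^2$ satisfies $\|s^2\|_{r/2}\le C\ell/N$. By \eqref{AI} and Jensen's inequality,
\begin{equation}\label{condA}
\big\|\E[A_I\mid\cF_{4^{m-1}}]\big\|_r\le C(\ell/N)^{1/2}.
\end{equation}

Let $\psi(t)=t^r$ for $0\le t\le1$ and $\psi(t)=1+r(t-1)$ for $t\geq1$. This function is convex and increasing, with $\psi(2t)\le2^r\psi(t)$ and $\psi(t)\le\min(t^r,rt)$. For such a function, Burkholder's inequality \cite[Theorem 21.1]{Bu} gives $\E\psi(|Z|)\le C\E\psi(s)+C\sum_i\E\psi(|Z_i|)$.

The variables $\rho_k(y)|\xi_k(y)|$ are stochastically dominated by $\Xi=|\xi_0(0)|\sup_kM_k\in L^2$. By convexity, $\psi(|g_k(y)|t)\le C\ell|g_k(y)|\psi(t/\ell)$. Therefore
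\[
\E\psi(|Z|)\le C(\ell/N)^{r/2}+C\ell^3\,\E\psi\big(\Xi/(\ell\sqrt N)\big).
\]
By \eqref{AI} and convexity, the same bound holds for $\E\psi(A_I)$. Since $\psi(t)/t^2\le r\min(t^{r-2},t^{-1})$, summation over dyadic $\ell\ge1$ gives
\[
\sum_\ell N\ell^2\,\psi\big(\Xi/(\ell\sqrt N)\big)\le C\,\Xi^2\min\big(1,(\Xi/\sqrt N)^{r-2}\big).
\]
The expectation of the right side tends to zero. As $\#\mathcal D_m\le2N/\ell$, we obtain
\begin{equation}\label{sumA}
\sum_{m=m_0}^{m_1}\sum_{I\in\mathcal D_m}\E\psi(A_I)\le C\delta^{r/2-1}+o(1)\qquad\text{as }N\to\infty .
\end{equation}

\emph{Step 3: adding the scales.} Let $S_m=N^{-1/2}\sum_{j=m_0}^mY_j'$ and
\[
T_m=\sum_{I\in\mathcal D_m}\E\Big(1\wedge\max_{I}|S_m|\Big)^r,\qquad T_{m_0-1}=0 .
\]
For $I\in\mathcal D_m$, let $B_I=1\wedge\max_I|S_{m-1}|$. This variable is $\cF_{4^{m-1}}$-measurable, and $\sum_I\E B_I^r\le T_{m-1}$ because $\mathcal D_{m-1}$ refines $\mathcal D_m$. Moreover,
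\[
\Big(1\wedge\max_I|S_m|\Big)^r\le(B_I+1\wedge A_I)^r\le B_I^r+CB_I^{r-1}A_I+C\psi(A_I).
\]
By \eqref{condA} and H\"older's inequality,
\[
\sum_I\E[B_I^{r-1}A_I]\le CT_{m-1}^{1-1/r}(\ell/N)^{1/2-1/r}.
\]
Using $t^{1-1/r}\le1+t$, we get
\[
1+T_m\le(1+T_{m-1})\Big(1+C(\ell/N)^{1/2-1/r}+C\sum_{I\in\mathcal D_m}\E\psi(A_I)\Big).
\]
By \eqref{sumA}, $\limsup_NT_{m_1}\le\exp(C\delta^{1/2-1/r})-1$, with $C$ independent of $m_0$. Since
\[
\P\Big(\max_{0\le x\le N}|S_{m_1}(x)|>\varepsilon\Big)\le\varepsilon^{-r}T_{m_1},
\]
the proposition follows from this bound and \eqref{Ypp}, on letting $N\to\infty$, then $m_0\to\infty$, and then $\delta\to0$. \qed

\section{Proof of Proposition \ref{P3}}\label{S4}

The range is now bounded. For a test function $f$ we use the standard estimate
\begin{equation}\label{gradp}
|w_f(a)|\le C_f\,\mathcal I(a),
\end{equation}
where $C_f$ depends only on bounds on $|f|_1$ and on the support of $f$. It follows by Fourier inversion and integration by parts, because the derivatives of order $m$ of $\hat f(\theta)(e^{-iv\cdot\theta}\hat p(\theta))^k$ are $O((k+1)^{(m-1)/2}e^{-ck|\theta|^2})$.

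We will also use the following bound, valid for finitely supported $f$ and $s\ge1$:
\begin{equation}\label{hilbert}
\|\cE(f_n-fP^n)\|_s\le C_s\Big\|\sum_{k<n}|f_k|_2^2\,(n-k)^{-1/2}\Big\|_s .
\end{equation}
Indeed, $f_n-fP^n=\sum_{k<n}\sum_xf_k(x)\,\delta_xV_kP^{n-k-1}$ is a sum of martingale differences with values in the space of test functions, equipped with the Hilbert norm $\cE^{1/2}$. As $|\hat u-\hat p|^2\le C|\theta|^2$, \eqref{gap} gives
\[
\cE(\delta_xV_kP^{j-1})\le C\int_\T|\hat p|^{2(j-1)}\le Cj^{-1/2}.
\]
So \eqref{hilbert} follows from Burkholder's square function inequality in Hilbert space.

\begin{lemma}\label{L2}
For every $s<\infty$, $\|\cE(g^J)\|_s\to0$ as $J\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{Jsteps} and \eqref{bk}, $\E\,\cE(g^J)=\fA\sum_{k\ge J}b_k\to0$. By interpolation, it suffices to bound $\|\cE(g^J)\|_s$ uniformly in $J$ for each integer $s$.

Let $\mu_k=\delta_0\Pi_k$. Apply \eqref{second} to the probability vector $\mu_k$. Together with \eqref{bk}, this gives $\E[|\mu_l|_2^2\mid\cF_k]\le C(l-k+1)^{-1/2}$ for $l\ge k$. Thus the adapted variables $\alpha_l=|\mu_l|_2^2(n-l)^{-1/2}$, $l<n$, satisfy $\E[\sum_{l\ge k}\alpha_l\mid\cF_k]\le C$. Successive conditioning yields
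\[
\E\Big(\sum_l\alpha_l\Big)^s\le s!\sum_{l_1\le\dots\le l_s}\E[\alpha_{l_1}\cdots\alpha_{l_s}]\le s!\,C^s .
\]
By \eqref{hilbert}, $\sup_n\|\cE(\mu_n-p_n)\|_s<\infty$. Finally,
\[
g^J=\delta_0V_0P^{J-1}+\sum_xV_0(0,x)\big(\delta_xU_1\cdots U_{J-1}-\delta_xP^{J-1}\big).
\]
The first term has bounded energy $\cE$, and the sum runs over a fixed finite set.
\end{proof}

By the inequalities of Burkholder and Minkowski, for deterministic $g$,
\begin{equation}\label{BM}
\Big\|\sum_ag(a)\beta(a)\Big\|_r^2\le C_r\sum_ag(a)^2\gamma_r(a).
\end{equation}
In view of \eqref{duhamel}, the first assertion of the proposition follows once we show that $\gamma_r\le C\mathcal I^2$. The second then follows from \eqref{gradp} and $\mathcal I^2*\mathcal I^2\le C\mathcal I^2$.

Let $\Gamma(k,y)=w_{g^J}(k-J,y)^2$. This random function is supported on times $k\ge J$, has total mass $\cE(g^J)$, and is at most $C_J\mathcal I^2$ by \eqref{gradp}. Apply \eqref{BM} to \eqref{Jsteps}, conditionally on $g^J$. We get
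\begin{equation}\label{renew}
\gamma_r(a)\le C_r\|(\Gamma*\gamma_r)(a)\|_{r/2}\qquad\text{for }a=(k,y),\ k\ge J.
\end{equation}
For $R\ge1$, let $\omega(a)=(R+|a|)^{-2d-2}$, so that $|\omega|_1\le CR^{-d}$. If $|a'|\le(R+|a|)/2$, then $\omega(a-a')\le4^{d+1}\omega(a)$. Otherwise $\Gamma(a')\le4^{d+1}C_J\,\omega(a)$. Hence
\[
(\Gamma*\omega)(a)\le4^{d+1}\big(\cE(g^J)+CC_JR^{-d}\big)\,\omega(a).
\]
Choose first $J$, using Lemma \ref{L2}, and then $R$, so that $C_r\|(\Gamma*\omega)(a)\|_{r/2}\le\omega(a)$ for all $a$. Only finitely many values $\gamma_r(k,y)$ with $k<J$ are nonzero, so $\gamma_r\le M\omega$ at these times for some $M$. By \eqref{renew} and induction on $k$, the same holds at all times. Since $\omega\le\mathcal I^2$, the proof is complete. \qed

\section{Proof of Theorem \ref{T1}}\label{S5}

Let $w=w_{f^N}/|w_{f^N}|_2$. Then $|w|_2=1$, and $|w|_\infty\to0$ because $|w_f|_\infty=|f|_\infty$. By Proposition \ref{P1}, we must show that $\sum_aw(a)\eta(a)\overset{d}{\to}\mathcal N(0,\kappa)$. At the cost of an error that vanishes in $L^2$, we may take $w$ to be finitely supported.

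When ordered by decreasing time, the terms are martingale differences. By the martingale Central Limit Theorem \cite[Theorem 3.2]{HH}, it is enough to check that
\[
\E\max_aw(a)^2\eta(a)^2\to0\qquad\text{and}\qquad\sum_aw(a)^2\eta(a)^2\to\kappa\ \text{ in probability}.
\]
For any $\varepsilon>0$, the first expression is at most $\varepsilon^2+\E[\eta(0)^2;|\eta(0)|>\varepsilon/|w|_\infty]$, so it tends to zero.

For the second, choose a bounded function $\chi$ of finitely many weight vectors with $\|\eta(0)^2-\chi\|_1\le\varepsilon$, and let $\chi_a$ be its translates. Replacing $\eta(a)^2$ by $\chi_a$ changes the sum by at most $\varepsilon$ in $L^1$. The new sum has mean within $\varepsilon$ of $\kappa$. Its variance is at most $C_\chi|w|_\infty^2$, by finite range dependence. This proves the first assertion.

For the second assertion, note that
\begin{equation}\label{pot}
\Var h(x)=2\kappa\int_\T\frac{1-\cos(\theta\cdot x)}{1-|\hat p(\theta)|^2}.
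\end{equation}
If this is unbounded, then $\int_\T(1-|\hat p|^2)^{-1}=\infty$. The Riemann--Lebesgue lemma, applied outside small neighborhoods of the origin, then shows that $\Var h(x)\to\infty$. So the first assertion applies to $\delta_x-\delta_0$. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

By Theorem \ref{T1}, if $|f^N|_\infty\to0$ and $\kappa\cE(f^N)\to s^2\ge0$, then $\langle f^N,h\rangle\overset{d}{\to}\mathcal N(0,s^2)$. By the Cram\'er--Wold theorem, finite dimensional convergence therefore reduces in each case to convergence of covariances. We use that $1-|\hat p(\theta)|^2\sim\theta\cdot\Sigma\theta$ as $\theta\to0$.

\begin{proof}[Proof of (i) and (iii)]
From \eqref{pot} and \eqref{gap}, as $|x|\to\infty$,
\[
\Var h(x)\sim\frac\kappa\Sigma|x|\quad(d=1),\qquad\Var h(x)\sim\frac{\kappa}{\pi\sqrt{\det\Sigma}}\log|x|\quad(d=2).
\]
Since $h$ has stationary increments, polarization gives (iii) and the finite dimensional convergence in (i). If $d=1$ and the second moment is infinite, then $(1-|\hat p(\theta)|^2)/\theta^2\to\infty$ as $\theta\to0$ by Fatou's lemma, and \eqref{pot} gives $\Var h(x)=o(|x|)$.

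It remains to prove tightness in (i). By stationarity of the increments, it suffices to work on $[0,1]$. Let $n$ be as in Proposition \ref{P2}, and let $R(x)=h(x)-h^n(x)+h^n(0)$. By \eqref{dual} and Lemma \ref{L1},
\[
\E|\nabla R(x)|^2=\sigma^2\sum_{k\ge n}\E|\nabla G_k|_2^2\le\frac C{\delta N}.
\]
Hence the linear interpolation of $y\mapsto N^{-1/2}R(Ny)$ vanishes at $0$, and the expected squared $L^2[0,1]$ norm of its derivative is at most $C/\delta$. For fixed $\delta$, these processes are therefore tight in $C[0,1]$. By Proposition \ref{P2}, their uniform distance from $\Phi_N$ tends to zero in probability as $N\to\infty$ and then $\delta\to0$. So $(\Phi_N)$ is tight.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Lambda(t)=\prod_i(1-|t_i|)_+$. For $\varphi\in C^\infty_{c,0}$,
\begin{equation}\label{fN}
\langle\Phi_N,\varphi\rangle=N^{-(d+2)/2}\langle f^N,h\rangle,\qquad f^N(x)=\int_{\R^d}\varphi\Big(\frac{x+t}N\Big)\Lambda(t)\,dt .
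\end{equation}
The $f^N$ are uniformly bounded test functions, and $N^{-d}\hat f^N(\zeta/N)\to\hat\varphi(\zeta)$. Since $\sum f^N=0$, and by summation by parts, for every $M$,
\begin{equation}\label{fhat}
N^{-d}|\hat f^N(\zeta/N)|\le C_{M,\varphi}\min(|\zeta|,|\zeta|^{-M}),\qquad\zeta\in N\T .
\end{equation}
By \eqref{gap} and dominated convergence, the variance of \eqref{fN} tends to \eqref{gff}. This identifies the limit. The argument so far is also valid for $d=1$.

For tightness, let $\nabla_i$ be the discrete derivative in direction $i$. By \eqref{gap}, $\E|\sum_xg(x)\nabla_ih(x)|^2\le C|g|_2^2$ for finitely supported $g$. We have
\[
\partial_i\Phi_N(y)=N^{d/2}\sum_x\nabla_ih(x)\Lambda_i(Ny-x),
\]
where $\Lambda_i$ is bounded and compactly supported. By the Cauchy--Schwarz inequality,
\[
\E|\langle\partial_i\Phi_N,g\rangle|^2\le C\|g\|_{L^2}^2
\]
for compactly supported $g\in L^2(\R^d)$.

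Fix $\varphi_0\in C_c^\infty$ with integral one, and choose the additive constant in $\Phi_N$ so that $\langle\Phi_N,\varphi_0\rangle=0$. Let $Q$ be a cube containing the support of $\varphi_0$, and let $g\in L^2(Q)$. By the dual form of Poincar\'e's inequality, $g-\varphi_0\int g$ is the divergence of a vector field supported in $Q$ with $L^2$ norm at most $C_Q\|g\|_{L^2}$. So we also have $\E|\langle\Phi_N,g\rangle|^2\le C_Q\|g\|_{L^2}^2$.

For $\chi\in C_c^\infty$, these two bounds give
\[
\E|\widehat{\chi\Phi_N}(\zeta)|^2\le C_\chi(1+|\zeta|)^{-2}.
\]
Thus $\sup_N\E\|\chi\Phi_N\|_{H^s}^2<\infty$ for all $s<1-d/2$, and Rellich's theorem gives tightness.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

\subsection{Proof of (i)}

Let $F$ be a function of finitely many independent variables $\omega_a$. Let $\Delta_aF$ be $F$ minus its value when $\omega_a$ is replaced by an independent copy. Put
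\[
\mathsf d_a=\mathsf d_{aa}=\|\Delta_aF\|_4,\qquad\mathsf d_{aa'}=\|\Delta_a\Delta_{a'}F\|_4\ \ (a\ne a'),\qquad\Theta^2=\sum_{a'}\Big(\sum_a\mathsf d_a\mathsf d_{aa'}\Big)^2 .
\]
The following lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{L3}
If $F$ is bounded, centered and has variance one, then for all $z$,
\[
|\P(F\le z)-\mathsf N(z)|\le C\,\Theta\,\big(e^{-z^2/4}+\P(|F|\ge|z|/2)^{1/2}\big).
\]
\end{lemma}

By Proposition \ref{P3} and the inequalities of Burkholder and Minkowski,
\begin{equation}\label{moments}
\|\langle f,h^n\rangle\|_r^2\le C_r\sum_{k,y}\|f_k(y)\|_r^2\le C_r\,\cE(f).
\end{equation}
Take $F=\langle f,h^n\rangle$, which equals $\langle f,\Pi_nX_0\rangle$ up to a constant, and let $W(k,y)=\|f_k(y)\|_4$. For $a=(k,y)$ with $k<n$, let $\nu_a$ be $u_k(y,\cdot)$ minus its independent copy. This is a test function supported at bounded distance from $y$. If $a'=(l,y')$ with $k<l<n$, then
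\begin{align*}
\Delta_aF&=f_k(y)\,\langle\nu_a,U_{k+1}\cdots U_{n-1}X_0\rangle,\\
\Delta_a\Delta_{a'}F&=f_k(y)\,(\nu_aU_{k+1}\cdots U_{l-1})(y')\,\langle\nu_{a'},U_{l+1}\cdots U_{n-1}X_0\rangle .
\end{align*}
For distinct points with the same time coordinate, the second difference vanishes.

In each product the factors are independent. The last factor is bounded in $L^4$ by \eqref{moments}. The middle factor in the second line has $L^4$ norm at most $C\mathcal I(a'-a)$ by Proposition \ref{P3}. Therefore
\[
\mathsf d_a\le CW(a),\qquad\mathsf d_{aa'}\le C(W(a)+W(a'))\,\mathcal I(a-a'),
\]
and consequently
\[
\Theta\le C\,|\mathcal I*W^2|_2+C\,|W\,(\mathcal I*W)|_2 .
\]

The kernel $\mathcal I$ is in weak $\ell^{(d+2)/(d+1)}$. By the weak Young inequality, $|\mathcal I*g|_t\le C|g|_s$ whenever $1<s<t<\infty$ and $1/t=1/s-1/(d+2)$. For $s=q/2$ this gives $t=2$, and for $s=q$ it gives $1/t=1/2-1/q$. Thus
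\[
\Theta\le C|W|_q^2\le C|w_f|_q^2,
\]
where the last step uses Proposition \ref{P3}, the summability of $\mathcal I^2$, and $q>2$. Apply Lemma \ref{L3} to $F/\sqrt{\Var F}$, bound the tail using \eqref{moments} with $r=8$, and let $n\to\infty$. \qed

\subsection{Upper bounds in (ii) and (iii)}

For $d=2$ we have $q=8/3$. For $f=\delta_x-\delta_0$,
\[
|w_f|_q^q\le C\sum_k|p_k|_\infty^{5/3}\le C,\qquad|w_f|_2^2\ge c\log|x|.
\]
This gives the two dimensional bound in (ii).

The remaining claims concern the following two families, which we treat together:
\begin{enumerate}
\item[(a)] $d\ge1$, and $f=f^N$ is given by \eqref{fN};
\item[(b)] $d=1$, $f=N(\delta_N-\delta_0)$, and $\varphi=\delta_1-\delta_0$.
\end{enumerate}
Negative $x$ in (ii) are covered by $h(-x)\eqd-h(x)$. From now on, constants may depend on $\varphi$.

In both cases $\langle\Phi_N,\varphi\rangle=N^{-(d+2)/2}\langle f,h\rangle$ and $\cE(f)\asymp N^{d+2}$. Also $N^{-d}\hat f(\zeta/N)$ tends to $\hat\varphi(\zeta)$, and it is bounded in modulus by $C\min(|\zeta|,|\zeta|^{1-d})$ on $N\T$. Write $w=w_f$, $w_k=w(k,\cdot)$ and $\tau=(k+1)/N^2$. Since $|\hat p(\zeta/N)|^k\le Ce^{-c\tau|\zeta|^2}$, Fourier inversion and Plancherel's identity give
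\begin{equation}\label{wk}
|w_k|_\infty\le C\min(\tau^{-1/2},\tau^{-1}),\qquad|w_k|_2^2\le CN^d\min(\tau^{-1/2},\tau^{-3/2}).
\end{equation}
It follows that $|w|_q^q\le CN^{d+2}$. In case (a) this is because $|w|_\infty\le C$, and in case (b) it follows from \eqref{wk} with $q=12/5$. Therefore
\begin{equation}\label{ratio}
|w|_q^2/|w|_2^2\le CN^{(d+4)/2-(d+2)}=CN^{-d/2},
\end{equation}
and the upper bounds follow from (i).

\subsection{The third moment}

Let $\nu=\E[\xi_0(0)u_0(0,\cdot)]$, which is a test function, and let $\mathsf m=\sum_jj\,\nu(j)$. Then $\lambda\cdot\mathsf m=\sigma^2$, so $\mathsf m\ne0$. Let $L=-\nabla\cdot\Sigma\nabla$ and $\varphi_t=e^{-tL/2}\varphi$.

\begin{lemma}\label{L4}
In cases {\rm(a)} and {\rm(b)},
\[
N^{d/2}\,\E\langle\Phi_N,\varphi\rangle^3\longrightarrow\mathcal S(\varphi):=\frac{6\kappa}{\fA}\int_0^\infty\!\!\int_{\R^d}\varphi_t^2\;\mathsf m\cdot\nabla L^{-1}\varphi_t\,dy\,dt .
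\]
\end{lemma}

\begin{proof}
We must show that $N^{-d-3}\E\langle f,h\rangle^3\to\mathcal S(\varphi)$. Let $D_k=\langle f_k,\xi_k\rangle$. The series $\langle f,h\rangle=\sum_kD_k$ converges in $L^3$ by \eqref{moments}. Given $\cF_{k+1}$, its tail $\sum_{l>k}D_l$ is centered and has variance $\kappa\cE(f_{k+1})$. Telescoping the third moments of the tails gives
\[
\E\langle f,h\rangle^3=\sum_k\big(3\kappa\,\E[D_k\,\cE(f_{k+1})]+\E D_k^3\big).
\]
Insert $f_{k+1}=f_kP+\sum_xf_k(x)\delta_xV_k$, and use that the rows of $V_k$ are independent and centered. We obtain
\begin{equation}\label{third}
\E\langle f,h\rangle^3=6\kappa\sum_{k,x}\E\big[f_k(x)^2\,\cK f_k(x)\big]+O\Big(\sum_k\E|f_k|_3^3\Big).
\end{equation}
Here $\cK g(x)=\cE(gP,\nu(\cdot-x))$, where $\cE(\cdot,\cdot)$ is the bilinear form of $\cE$. The operator $\cK$ has Fourier multiplier $\hat p\,\overline{\hat\nu}/(1-|\hat p|^2)$. This multiplier is $O(1/|\theta|)$, and it equals $-i\,\mathsf m\cdot\theta/(\theta\cdot\Sigma\theta)+O(1)$ near the origin. Consequently
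\begin{equation}\label{Kbounds}
|\cK g|_2^2\le C\cE(g),\qquad|\cK w_k|_\infty\le CN\int_{\R^d}|\zeta|^{1/2-d}e^{-c\tau|\zeta|^2}d\zeta\le CN\tau^{-1/4}.
\end{equation}
By Proposition \ref{P3} and \eqref{wk}, the error term in \eqref{third} is at most $C|w|_3^3\le CN^{d+2}\log N$.

Next we replace $\cK f_k$ by $\cK w_k$ in \eqref{third}. By \eqref{second}, \eqref{bk} and \eqref{wk}, $\E|f_i|_2^2\le CN^{d+1}(i+1)^{-1/2}$. So \eqref{hilbert} with $s=1$ gives $\E\,\cE(f_k-w_k)\le CN^{d+1}$ for all $k$. By Proposition \ref{P3}, Minkowski's inequality and \eqref{wk},
\[
\sum_k\big(\E|f_k|_4^4\big)^{1/2}\le C\sum_k|w_k|_4^2\le C\sum_k|w_k|_\infty|w_k|_2\le CN^{2+d/2}.
\]
By \eqref{Kbounds} and the Cauchy--Schwarz inequality, the replacement costs $O(N^{d+5/2})$.

By \eqref{second}, what remains is
\[
6\kappa\sum_{j\ge0}\sum_z\gamma_2(j,z)\sum_{k\ge0}\Big(\sum_xw_k(x)^2\,\cK w_{k+j}(x+z)\Big).
\]
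By \eqref{wk} and \eqref{Kbounds}, the term in parentheses is bounded by $CN^{d+1}\min(\tau^{-3/4},\tau^{-7/4})$, uniformly in $(j,z)$.

Fix $(j,z)$ and let $k=\lfloor N^2t\rfloor$ with $t>0$. Write the term in parentheses as a Fourier integral over frequencies with $\theta_1+\theta_2+\theta_3=0$, and substitute $\theta_i=\zeta_i/N$. The phases $e^{ikv\cdot\theta_i}$ cancel. After division by $N^{d+1}$, the integrand is dominated by a polynomial times a Gaussian in $(\zeta_1,\zeta_2)$. Hence the term, divided by $N^{d+1}$, tends to $\int\varphi_t^2\,\mathsf m\cdot\nabla L^{-1}\varphi_t\,dy$. Since $\sum\gamma_2=1/\fA$, dominated convergence in $t$ and $(j,z)$ finishes the proof.
\end{proof}

\subsection{Lower bounds in (ii) and (iii)}

We first show that $\mathcal S(\varphi)\neq0$ in case (b), and for some $\varphi$ in case (a).

In case (b), $\varphi=-\chi'$ with $\chi=\mathbf 1_{[0,1]}$. Then $\nabla L^{-1}\varphi_t=\chi_t/\Sigma$ and $\frac d{dt}\int\chi_t^3=-3\Sigma\int\chi_t(\chi_t')^2$. Since $\mathsf m=\sigma^2/\lambda$, we find
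\[
\mathcal S(\varphi)=\frac{2\kappa^2}{\lambda\Sigma^2}\ne0 .
\]
This agrees with the example of \cite{BRS} in which the increments of the equilibrium surface are i.i.d.\ Gamma variables.

In case (a), suppose that $\mathcal S(Lg)=0$ for all $g\in C_c^\infty$. The cubic form $g\mapsto\mathcal S(Lg)$ is continuous on the Schwartz space, because $\int_0^\infty\int(Lg_t)^2=\int\nabla g\cdot\Sigma\nabla g$ and $\sup|\nabla g_t|\le\sup|\nabla g|$. So it vanishes on that space. Differentiating the identity $\mathcal S(Lg_t)=0$ at $t=0$ gives
\[
\int(Lg)^2\,\mathsf m\cdot\nabla g=0\qquad\text{for all }g\in C_c^\infty .
\]
Take $g=g^{(1)}+sg^{(2)}$, where $g^{(1)}\neq0$ and $g^{(2)}(y)=\mathsf m\cdot y$ near the support of $g^{(1)}$. The coefficient of $s$ is $|\mathsf m|^2\int(Lg^{(1)})^2>0$, a contradiction. So $\mathcal S(\varphi)\ne0$ for some $\varphi=Lg\in C_{c,0}^\infty$.

Finally, let $\mathcal S(\varphi)\ne0$, and let $F$ be $\langle\Phi_N,\varphi\rangle$ divided by its standard deviation. By Lemma \ref{L4}, part (i) and \eqref{ratio}, for large $N$ and every $R\ge1$,
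\[
cN^{-d/2}\le|\E F^3|=\Big|\int_\R3z^2\big(\P(F\le z)-\mathsf N(z)\big)\,dz\Big|\le2R^3\,\dK(F)+\frac CRN^{-d/2}.
\]
A sufficiently large fixed $R$ gives $\dK(F)\ge c'N^{-d/2}$. Since $F$ is a finite linear combination of values of $h$, the field $h$ is not Gaussian. \qed

\appendix

\section{Proof of Lemma \ref{L3}}\label{App}

This is a variant of the bounds of Chatterjee \cite{Ch} and of Lachi\`eze-Rey and Peccati \cite{LP}. The monotonicity argument is that of Shao and Zhang \cite{ShZ}. We give the proof because we need the decay in $z$.

Order the indices, and let $\omega^*$ be an independent copy of $\omega$. Write $\Delta_a=\Delta_aF$, computed with $\omega_a^*$. Let $\tilde\Delta_a$ be the same difference after all coordinates before $a$ have been replaced by their copies. Then $\sum_a\tilde\Delta_a=F(\omega)-F(\omega^*)$.

Exchanging $\omega_a$ and $\omega_a^*$ preserves the law, changes the signs of $\Delta_a$ and $\tilde\Delta_a$, and takes $F$ to $F-\Delta_a$. Hence, for Lipschitz $g$,
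\[
\E[Fg(F)]=\sum_a\E[\tilde\Delta_ag(F)]=\frac12\sum_a\E\Big[\tilde\Delta_a\int_0^{\Delta_a}g'(F-t)\,dt\Big].
\]
Let $T=\frac12\sum_a\tilde\Delta_a\Delta_a$ and $T'=\sum_a|\tilde\Delta_a|\Delta_a$. The choice $g(x)=x$ shows that $\E T=1$, and the exchange shows that $\E T'=0$.

If $\chi$ is bounded and nondecreasing, then for $\Delta$ of either sign,
\[
0\le\int_0^{\Delta}\big(\chi(F)-\chi(F-t)\big)\,dt\le\Delta\,\big(\chi(F)-\chi(F-\Delta)\big).
\]
Using the exchange once more, we get
\[
\frac12\sum_a\E\Big|\tilde\Delta_a\int_0^{\Delta_a}\big(\chi(F)-\chi(F-t)\big)\,dt\Big|\le\E[\chi(F)T'].
\]
Therefore, if $g'=\chi_1-\chi_2$ with $\chi_1,\chi_2$ bounded and nondecreasing,
\begin{equation}\label{stein}
|\E[g'(F)-Fg(F)]|\le\big(\|\chi_1(F)\|_2+\|\chi_2(F)\|_2\big)\big(\sqrt{\Var T}+\sqrt{\Var T'}\big).
\end{equation}

Resampling $\omega_{a'}$ or $\omega_{a'}^*$ changes each of $\Delta_a$ and $\tilde\Delta_a$ by at most $2\mathsf d_{aa'}$ in $L^4$. So it changes $T$ and $T'$ by at most $C\sum_a\mathsf d_a\mathsf d_{aa'}$ in $L^2$. By the Efron--Stein inequality, both variances in \eqref{stein} are at most $C\Theta^2$.

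Let $z\ge0$, and let $g$ be the bounded solution of $g'(x)-xg(x)=\mathbf 1_{x\le z}-\mathsf N(z)$. The function $xg(x)$ increases from $\mathsf N(z)-1$ to $\mathsf N(z)$ \cite[Lemma 2.3]{CGS}. We may thus take
\[
\chi_1(x)=xg(x)+1-\mathsf N(z)\in[0,1],\qquad\chi_2(x)=\mathbf 1_{x>z}.
\]
For $x\le z$ we have $g(x)=\sqrt{2\pi}\,e^{x^2/2}\,\mathsf N(x)(1-\mathsf N(z))$, so $\chi_1(z/2)\le Ce^{-z^2/4}$. Hence both $\chi_1(x)$ and $\chi_2(x)$ are at most $Ce^{-z^2/4}+\mathbf 1_{x>z/2}$, and \eqref{stein} gives the lemma for $z\ge0$. For $z<0$, apply this to $-F$ and take one-sided limits. \qed

\end{document}
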